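\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\La{\Lambda}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[The extension property for positive definite functions]{Progressions, subgroups, and the extension property for positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 43A35; Secondary 42A82, 42A70, 15A83}

\begin{abstract}
A symmetric subset $S$ of an abelian group has the \emph{extension property} if every positive definite function on $S$ extends to a positive definite function on the group. We determine all subsets of $\Z$, finite or infinite, with this property. They are the finite symmetric progressions and the finite unions $n_1\Z\cup\dots\cup n_k\Z$ that satisfy an explicit divisibility condition. In particular, an infinite set with the extension property is periodic, but its Cayley graph need not be chordal. We also prove that an infinite subset of $\Z^2$ that contains no nonzero subgroup has the extension property if and only if it is an irrational strip in a sublattice. For continuous functions on $\R$ we obtain a converse to Krein's theorem: the only compact sets with the extension property are intervals and progressions.
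\end{abstract}

\maketitle

\section{Introduction}

In 1940 M. G. Krein proved the following result \cite{Kr}.

\begin{theorem}\label{krein}
Every continuous positive definite function on an interval $(-a,a)$ is the restriction of a continuous positive definite function on $\R$.
\end{theorem}

The same statement for the set $\{-n,\dots,n\}$ in $\Z$ is the classical theorem of Carath\'eodory and Toeplitz. Our subject is the problem of finding all the sets that can take the place of the interval.

\begin{definition}
A subset $S$ of an abelian group $G$ is \emph{symmetric} if $0\in S=-S$. A \emph{clique} of $S$ is a finite set $\La\subseteq G$ such that $\La-\La\subseteq S$. A function $\ph:S\to\C$ is \emph{positive definite} if the matrix
\[
M_\La(\ph)=[\ph(x-y)]_{x,y\in\La}
\]
is positive semidefinite for every clique $\La$. The set $S$ has the \emph{extension property} if every positive definite function on $S$ has a positive definite extension to $G$.
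\end{definition}

Groups are discrete unless we say otherwise. When $G=\R$ and the given function and its extension are both required to be continuous, we speak of the \emph{continuous extension property}.

The property can be read in two ways. In probabilistic terms, it says that covariances prescribed at the lags in $S$ belong to a stationary process as soon as every covariance matrix that can be formed from them is positive. In algebraic terms, it is a Fej\'er--Riesz theorem for trigonometric polynomials with spectrum in $S$. Accounts of the problem can be found in \cite{Sa,BW}, and a recent treatment by operator systems in \cite{KLTS}.

Calder\'on and Pepinsky \cite{CP} and Rudin \cite{Ru} showed that extension can fail for squares in $\Z^2$. For the variant in which $S=\La-\La$ and only the matrix $M_\La$ is tested, the finite sets $\La$ that permit extension were found by Gabardo \cite{Ga} in $\Z$ and by Bakonyi and N{\ae}vdal \cite{BN} in $\Z^2$. Finite patterns in $\Z$ are also studied, as a Toeplitz completion problem, in \cite{JLN}. For infinite sets the main result is a sufficient condition of Bakonyi and Timotin \cite[Theorem 2.1]{BT}: $S$ has the extension property, even for operator-valued functions, if the Cayley graph of $G$ with respect to $S$ is chordal. They conjectured the converse for operator-valued functions, and observed that scalar functions behave differently in $\Z^2$.

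Our main theorem solves the scalar problem in $\Z$ with no restriction on the set.

\begin{theorem}\label{main}
A symmetric set $S\subseteq\Z$ has the extension property if and only if one of the following holds.
\begin{enumerate}[\rm (1)]
\item $S=\{jd:|j|\le n\}$ for some integers $d\ge1$ and $n\ge0$.
\item $S=n_1\Z\cup\dots\cup n_k\Z$ for some positive integers $n_1,\dots,n_k$ such that, for $j=2,\dots,k$,
\begin{equation}\label{rip}
\lcm\big(n_j,\gcd(n_1,\dots,n_{j-1})\big)\ \text{ is a multiple of one of }n_1,\dots,n_{j-1}.
\end{equation}
\end{enumerate}
In case {\rm(2)} the $n_i$ can be taken to be the positive elements of $S$ that have no proper divisor in $S$, in a suitable order.
\end{theorem}

Thus $2\Z\cup3\Z$ and $6\Z\cup10\Z\cup15\Z$ have the extension property, whereas $2\Z\cup3\Z\cup5\Z$ does not. No set with finite nonempty complement has it. The Cayley graph of $2\Z\cup3\Z$ contains the chordless cycle $0,2,5,3$, so chordality is not necessary for scalar extension even in $\Z$.

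Strips in $\Z^2$ have the extension property \cite{BRSW,BT}. The next theorem is a converse. We write $\gen{A}$ for the subgroup generated by $A$.

\begin{theorem}\label{strip}
Let $S$ be an infinite symmetric subset of $\Z^2$ that contains no nonzero subgroup. Then $S$ has the extension property if and only if there is an injective homomorphism $\ell:\gen S\to\R$ such that
\[
S=\{x\in\gen S:|\ell(x)|<1\}\quad\text{or}\quad S=\{x\in\gen S:|\ell(x)|\le1\}.
\]
\end{theorem}

Finally we return to the setting of Theorem \ref{krein}.

\begin{theorem}\label{line}
Let $S\ne\R$ be a closed symmetric subset of $\R$. Suppose that either $S$ is countable or there exists $a\in S$ such that $a\Z\not\subseteq S$. Then $S$ has the continuous extension property if and only if $S$ is a compact interval or $S=cS_0$, where $c>0$ and $S_0$ is one of the sets in Theorem {\rm\ref{main}}.
\end{theorem}

In particular, a compact set has the continuous extension property if and only if it is an interval or a finite progression. The closed sets that Theorem \ref{line} leaves undecided are the uncountable unions of cyclic subgroups.

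We claim no novelty for the finite case of Theorem \ref{main}, which is close to the work in \cite{Ga,JLN}; a short proof is included. Condition \eqref{rip} is an arithmetic form of the condition found by Vorob'ev \cite{Vo} for consistent marginal distributions to come from a joint distribution. What is new is the treatment of arbitrary infinite sets, for which we know of no earlier classification in $\Z$.

\section{An overview}

Sufficiency in Theorem \ref{main} comes from a coupling of Herglotz measures (Lemma \ref{glue}). For necessity we must construct positive definite functions on a set $S$ about which almost nothing is known. We use only functions whose positivity can be checked on all cliques at once.

In Section \ref{contr} we pass to the quotient by a subgroup generated by elements of $S$. When the quotient is $\Z$, a singular tridiagonal matrix forces every extension to satisfy a recurrence. When the quotient is finite, we compare two descriptions of a polyhedral cone. The two results together dispose of finite sets (Section \ref{finite}) and show that an infinite subset of $\Z$ with the extension property is a union of subgroups.

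Such a union might have infinitely many members, and its images in finite quotients may then fill those quotients. In Section \ref{unions} we show that the union of the residue classes modulo $N$ that lie wholly in $S$ inherits the extension property. This leads to a marginal problem on a finite product space, and the proof is completed in Section \ref{mainproof}. Theorems \ref{strip} and \ref{line} are proved in Sections \ref{strips} and \ref{realline}. Section \ref{sos} gives an application to sums of squares.

\section{Positive definite functions on subgroups}

By Bochner's theorem, the positive definite functions on $G$ are the Fourier transforms of the positive measures on the dual group. If $\Phi$ is positive definite on $G$ and $M_\La(\Phi)p=0$, then positivity of $M_{\La\cup\{x\}}(\Phi)$ gives
\begin{equation}\label{kernel}
\sum_{y\in\La}\Phi(x-y)p(y)=0\qquad\text{for all }x\in G.
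\end{equation}
In particular, if $\Phi(a)=\Phi(0)$ then $a$ is a period of $\Phi$. We write $\delta_x$ for the indicator function of $\{x\}$. A function $\psi$ is \emph{Hermitian} if $\psi(-x)=\overline{\psi(x)}$.

\begin{lemma}\label{restrict}
Let $H$ be a subgroup of $G$. If $S$ has the extension property in $G$ then $S\cap H$ has it in $H$. If $S\subseteq H$ then the converse also holds.
\end{lemma}

\begin{proof}
Extend a positive definite function on $S\cap H$ by zero to $S$. Its matrix on a clique is a direct sum over the cosets of $H$, and so is positive semidefinite. This proves the first statement. For the second, extend by zero from $H$ to $G$.
\end{proof}

We shall use this lemma without further mention.

\begin{lemma}\label{glue}
Let $A$ and $B$ be nonzero subgroups of $\Z$. Positive definite functions on $A$ and on $B$ that agree on $A\cap B$ have a common positive definite extension to $A+B$.
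\end{lemma}

\begin{proof}
The representing measures $\mu$ and $\nu$ of the two functions have the same image $\lambda$ on the dual of $A\cap B$. Disintegrate them as $\mu=\int\mu_\zeta\,d\lambda(\zeta)$ and $\nu=\int\nu_\zeta\,d\lambda(\zeta)$. The measure $\int\mu_\zeta\times\nu_\zeta\,d\lambda(\zeta)$ has marginals $\mu$ and $\nu$, and is carried by the pairs of characters that agree on $A\cap B$. These pairs are the characters of $A+B$, and the Fourier transform of the measure is the required extension.
\end{proof}

This is the standard coupling used in \cite{Vo}. Its unconditional form, the product of two Herglotz measures, appears in \cite[Section 2]{BT} and, for holomorphic functions on two crossing discs, in \cite[Chapter 10]{ALY}.

\section{Contractions of a set with the extension property}\label{contr}

Throughout this section $S\subseteq G$ has the extension property.

\begin{definition}
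A \emph{contraction} is a surjective homomorphism $\pi:G\to Q$ whose kernel is generated by a (possibly empty) subset of $S$. A \emph{shadow} is the image under $\pi$ of a clique of $S$.
\end{definition}

Subsets and translates of shadows are shadows.

\begin{lemma}\label{descend}
Let $\pi$ be a contraction and let $\psi:\pi(S)\to\C$ satisfy $M_A(\psi)\ge0$ for every shadow $A$. Then $\psi$ has a positive definite extension to $Q$.
\end{lemma}

\begin{proof}
The matrix $M_\La(\psi\circ\pi)$ is obtained from $M_{\pi(\La)}(\psi)$ by repeating rows and columns. Hence $\psi\circ\pi$ is positive definite on $S$. Any extension $\Phi$ satisfies $\Phi(a)=\Phi(0)$ for $a\in S\cap\ker\pi$, and therefore factors through $\pi$.
\end{proof}

\subsection{Infinite cyclic quotients}

A \emph{run} is a set of consecutive integers, and its \emph{length} is its cardinality.

\begin{proposition}\label{tridiag}
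Let $\pi:G\to\Z$ be a contraction such that $1\in\pi(S)$. Then either $\pi(S)=\{-n,\dots,n\}$ for some $n$, or there are arbitrarily long runs that are shadows.
\end{proposition}

\begin{proof}
Suppose that the longest run that is a shadow has length $c$. Then $c\ge2$, and $\pi(S)$ contains every integer of modulus less than $c$. We show that it contains no others. Let
\[
\psi=\delta_0+t(\delta_1+\delta_{-1}),\qquad\text{where}\quad t^{-1}=2\cos\frac{\pi}{c+1}.
\]
For a shadow $A$, the matrix $M_A(\psi)$ is a direct sum of tridiagonal blocks, one for each maximal run in $A$. A block of size $k\le c$ has the eigenvalues $1+2t\cos(j\pi/(k+1))$, $1\le j\le k$. It is therefore positive semidefinite, and singular only if $k=c$. In that case its kernel is spanned by
\[
p(j)=(-1)^j\sin\frac{j\pi}{c+1},\qquad 1\le j\le c.
\]
The nonzero eigenvalues of $M_A(\psi)$ are bounded below by some $\gamma>0$ that does not depend on $A$.

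Let $\Psi$ be a positive definite extension of $\psi$ to $\Z$. By equation \eqref{kernel},
\begin{equation}\label{rec}
\sum_{j=1}^c p(j)\Psi(x-j)=0\qquad\text{for all }x\in\Z.
\end{equation}
No $p(j)$ is zero, so a solution of \eqref{rec} is determined by its values on any run of length $c-1$. In particular $\Psi$ does not vanish identically on such a run.

Suppose that $b\in\pi(S)$ and $b\ge c$. No run of length $c$ in $\pi(S)$ contains $b$. Indeed, such a run would lie in $[1,\infty)$, and so would contain $c-1$ consecutive integers greater than $1$, at which $\Psi=\psi=0$. By symmetry the same is true of $-b$.

Let $\beta=\delta_b+\delta_{-b}$. If $R$ is a run of length $c$ in a shadow $A$ and $x\in A$, then $x-R$ is a run of length $c$ in $\pi(S)$, and so $\beta$ vanishes on $x-R$. Hence $M_A(\beta)$ annihilates the kernel of $M_A(\psi)$. Since $M_A(\beta)$ is Hermitian and has norm at most $2$, we have $M_A(\psi+\tfrac12\gamma\beta)\ge0$.

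Thus $\psi+\frac12\gamma\beta$ has a positive definite extension $\Psi'$. It agrees with $\Psi$ on $\{1-c,\dots,c-1\}$, and so it too satisfies \eqref{rec}. Consequently $\Psi'=\Psi$, which is false at $b$.
\end{proof}

On applying the proposition to the identity map of $\gen a$ we obtain the following.

\begin{corollary}\label{cyclic}
If $a\in S$ has infinite order then $S\cap\gen a$ is either $\gen a$ or $\{ja:|j|\le n\}$ for some $n$.
\end{corollary}

\subsection{Finite quotients}

The next proof uses the fact that a facet of a cone defined by matrix inequalities yields a common eigenvector; compare \cite{BRS}.

\begin{proposition}\label{polytope}
Let $\pi:G\to Q$ be a contraction onto a finite group. A Hermitian function on $\pi(S)$ has a positive definite extension to $Q$ if it is positive definite on every subgroup of $Q$ that is a shadow. Moreover, $\pi(S)$ is the union of these subgroups.
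\end{proposition}

\begin{proof}
In the real vector space of Hermitian functions on $\pi(S)$, let $\mathcal C$ be the cone of those $\psi$ such that $M_A(\psi)\ge0$ for all shadows $A$. There are finitely many shadows, so $\delta_0$ is an interior point of $\mathcal C$. By Lemma \ref{descend}, $\mathcal C$ is generated by the restrictions of the characters of $Q$, and is therefore polyhedral.

Consider a facet $F=\mathcal C\cap\ker L$, where $L$ is linear, $L\ge0$ on $\mathcal C$ and $L(\delta_0)=1$. Choose $\psi_0$ in the relative interior of $F$. As $\psi_0$ is a boundary point of $\mathcal C$, there are a shadow $A$ and a vector $p\ne0$ such that $M_A(\psi_0)p=0$. After shrinking $A$ we may suppose that $A$ is the support of $p$.

The linear function $\psi\mapsto\langle M_A(\psi)p,p\rangle$ is nonnegative on $\mathcal C$ and zero at $\psi_0$, so it vanishes on $F$. Hence $M_A(\psi)p=0$ on $F$, and therefore on its span $\ker L$. It follows that
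\begin{equation}\label{eigen}
M_A(\psi)p=L(\psi)p
\end{equation}
for all Hermitian $\psi$. If $L$ is extended complex linearly, then \eqref{eigen} holds for all functions $\psi$ on $\pi(S)$.

Take $\psi=\delta_s$, where $s=x-y$ and $x,y\in A$. With $p$ extended by zero, equation \eqref{eigen} reads
\[
p(z-s)=L(\delta_s)p(z)\qquad\text{for all }z\in A.
\]
The choice $z=x$ shows that $L(\delta_s)\ne0$, and then $A-s\subseteq A$. Thus $A$ is a coset of the subgroup $H=A-A$, which is itself a shadow, and
\[
L(\psi)=\|p\|^{-2}\langle M_A(\psi)p,p\rangle.
\]
So $L(\psi)$ depends only on $\psi|H$, and is nonnegative when $\psi|H$ is positive definite. Since $\mathcal C$ is defined by its facets, the first statement follows.

If some $s\in\pi(S)$ belonged to none of the subgroups, then $\delta_s+\delta_{-s}$ would lie in $\mathcal C$. This is impossible, since it is a nonzero function that vanishes at $0$.
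\end{proof}

\begin{corollary}\label{cover}
Let $K$ be generated by elements of $S$, and let $b\in S$ have finite order modulo $K$. Then some clique has exactly one point in each coset of $K$ in $K+\gen b$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{polytope} to the map $K+\gen b\to(K+\gen b)/K$. The only subgroup of the quotient that contains the image of $b$ is the whole quotient.
\end{proof}

\begin{corollary}\label{large}
Suppose that $G$ is $\Z$ or $\Z^2$, that $S$ is infinite, and that $\gen S$ has finite index in $G$. Then every subgroup of finite index in $G$ contains arbitrarily large cliques of $S$.
\end{corollary}

\begin{proof}
By the pigeonhole principle it suffices to find arbitrarily large cliques in $G$. If $G=\Z$, fix a nonzero $a\in S$. The order of $a$ modulo $\gen c$ is at least $|c|/|a|$, and we apply Corollary \ref{cover} with $c\in S$ large.

If $G=\Z^2$, fix independent $a,b\in S$. After interchanging them if necessary, we may suppose that $\det(a,c)$ is unbounded as $c$ ranges over $S$. The order of $b$ modulo $\gen{a,c}$ is at least $|\det(a,c)|/|\det(a,b)|$, and Corollary \ref{cover} applies again.
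\end{proof}

\section{Finite subsets of $\Z$}\label{finite}

\begin{proposition}\label{finiteZ}
A finite set $S\subseteq\Z$ with the extension property has the form {\rm(1)} of Theorem {\rm\ref{main}}.
\end{proposition}

\begin{proof}
Assume that $S\ne\{0\}$, and let $d$ and $N$ be the least and greatest positive elements of $S$.

We claim that $g=\gcd(b,N)$ belongs to $S$ for every $b\in S$. This is clear if $g=N$. Otherwise, by Corollary \ref{cover}, some clique in $g\Z$ consists of $N/g$ points that are distinct modulo $N$. Its diameter is at most $N$, so it lies among $N/g+1$ consecutive multiples of $g$, and omits one of the two extreme ones. Hence two of its points differ by $g$, as claimed.

It follows that $N=md$ for an integer $m$. By Corollary \ref{cyclic}, $S$ contains all multiples of $d$ in $[-N,N]$. Suppose that $S$ also contains some $b\notin d\Z$. Then $g=\gcd(b,N)$ is a divisor of $N$ that exceeds $d$ and is not a multiple of $d$, so $m\ge3$. Let $e=\gcd(d,g)$, so that $e\le d/2$. The element $a=N-d$ of $S$ satisfies $\gcd(a,g)=e$.

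By Corollary \ref{cover}, some clique has one point in each class of $e\Z/a\Z$. It has $a/e\ge2(m-1)$ points, and they are not all congruent modulo $d$. On the other hand its points are at least $d$ apart and lie in an interval of length $md$. Since the gaps are not all equal to $d$, there are at most $m$ points. Thus $2(m-1)\le m$, a contradiction.
\end{proof}

\section{Unions of subgroups}\label{unions}

\subsection{The periodic part of a set}

When $N\Z\subseteq S\subseteq\Z$, let
\[
S_N=\{r\in\Z/N\Z: r+N\Z\subseteq S\}.
\]

\begin{proposition}\label{core}
If $S$ has the extension property in $\Z$ and $N\Z\subseteq S$, then $S_N$ has the extension property in $\Z/N\Z$.
\end{proposition}

\begin{proof}
Let $\psi$ be positive definite on $S_N$. Extend it by zero to $\Z/N\Z$ and regard it as a periodic function on $\Z$. Choose $L\ge2$ so large that $W=\{0,\dots,LN-1\}$ has the following property: whenever $r-r'\notin S_N$, there exist $x,y\in W$ in the classes $r,r'$ such that $x-y\notin S$.

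Fix $\eps>0$ and define quadratic forms on $\C^W$ by
\begin{align*}
q(v)&=\sum_{x,y=0}^{N-1}\psi(x-y)\overline{v(x)}v(y)+\eps\|v\|^2,\\
D(v)&=\sum_{x=0}^{(L-1)N-1}|v(x+N)-v(x)|^2.
\end{align*}
The set $\Sigma$ of unit vectors in $\C^W$ whose supports are cliques of $S$ is compact. If $v\in\Sigma$ and $D(v)=0$, then $v$ is periodic. By the choice of $L$, the residues of its support form a clique of $S_N$, and so $q(v)\ge\eps$. By compactness there exists $C>0$ such that $q+CD\ge0$ on $\Sigma$.

Now let $v$ be any function on $\Z$ supported in a clique of $S$. Apply the last inequality to the restriction to $W$ of each translate of $v$, and add. The result is
\[
\sum_{x,y}\ph(x-y)\overline{v(x)}v(y)\ge0,
\]
where $\ph$ is the finitely supported function
\[
\ph(k)=(N-|k|)_+\,\psi(k)+\eps LN\delta_0(k)+C(L-1)N(2\delta_0-\delta_N-\delta_{-N})(k).
\]
Thus $\ph|S$ is positive definite, and so has a positive definite extension $\Phi$.

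Let $u$ be a positive definite function on $\Z/N\Z$ supported in $S_N$, and regard it as a periodic function on $\Z$. It is supported in $S$, so $u\ph=u\Phi$. This function is positive definite on $\Z$ and finitely supported, and therefore has nonnegative sum. Since the values $(N-|k|)_+$ add up to $N$ on each residue class,
\[
0\le\sum_{k\in\Z}u(k)\ph(k)=N\sum_{r\in S_N}u(r)\psi(r)+\eps LNu(0).
\]
As $L$ does not depend on $\eps$, we deduce that $\sum_r u(r)\psi(r)\ge0$. The functions $u$ form the dual of the closed cone generated by the restrictions to $S_N$ of the characters of $\Z/N\Z$. Hence $\psi$ belongs to that cone.
\end{proof}

\subsection{Finite cyclic groups}

We need a combinatorial theorem from \cite{BFMY}. Given finite sets $E_1,\dots,E_k$, call two distinct points \emph{adjacent} if they belong to a common $E_i$. Suppose that
\begin{enumerate}[\rm (a)]
\item every set of pairwise adjacent points is contained in some $E_i$, and
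\item the adjacency graph has no chordless cycle of length $4$ or more.
\end{enumerate}
The theorem asserts that the $E_i$ are then the vertices of a tree in which the sets containing any given point form a subtree. Root the tree at any one of the sets, and list the sets so that parents precede children. In this order, for each $j\ge2$,
\begin{equation}\label{ripE}
E_j\cap(E_1\cup\dots\cup E_{j-1})\subseteq E_i\quad\text{for some }i<j.
\end{equation}

The counterexamples to joint extension in the next proof are of the kind introduced in \cite{Vo}.

\begin{lemma}\label{vorobev}
Let $n_1,\dots,n_k$ be distinct positive divisors of $N$, and suppose that $\bigcup_i n_i\Z/N\Z$ has the extension property in $\Z/N\Z$. Then $n_2,\dots,n_k$ can be reordered so that condition \eqref{rip} holds.
\end{lemma}

\begin{proof}
Let $V$ be the set of prime powers $q>1$ that divide $N$. For $n\mid N$ let $E(n)=\{q\in V:q\nmid n\}$. Then
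\[
E(n)\cup E(n')=E(\gcd(n,n')),\qquad E(n)\cap E(n')=E(\lcm(n,n')),
\]
and $E(n)\subseteq E(n')$ if and only if $n'\mid n$. Hence \eqref{rip} is condition \eqref{ripE} for the sets $E_i=E(n_i)$, and it suffices to prove (a) and (b).

The characters of $\Z/N\Z$ are the functions $x\mapsto e^{2\pi imx/N}$, $m\in\Z/N\Z$. For each prime power $p^\alpha$ exactly dividing $N$, write $m$ modulo $p^\alpha$ in base $p$, and label the coefficient of $p^{\alpha-j}$ by $p^j\in V$. This identifies the dual group, as a set, with a product $X=\prod_{q\in V}X_q$ in which every factor contains $0$ and $1$. Restriction of a character to $n\Z/N\Z$ corresponds to reduction of $m$ modulo $N/n$, that is, to projection onto the coordinates in $E(n)$.

Consider positive measures $\mu_i$ on $\prod_{q\in E_i}X_q$ that are \emph{consistent}, in that $\mu_i$ and $\mu_j$ have the same marginal on $E_i\cap E_j$. Their Fourier transforms define a function on $\bigcup_in_i\Z/N\Z$ that is positive definite on each $n_i\Z/N\Z$. Every subgroup contained in the union is cyclic, and so lies in one of these. By Proposition \ref{polytope}, applied to the identity map, the $\mu_i$ are the marginals of a positive measure $\nu$ on $X$. We construct a consistent family with no such $\nu$ if (a) or (b) fails. Let $e_q\in X$ have coordinate $1$ at $q$ and $0$ elsewhere.

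If (a) fails, let $W$ be a minimal set of pairwise adjacent points that lies in no $E_i$. Then $|W|\ge3$, and every proper subset of $W$ lies in some $E_i$. The marginals on the $E_i$ of the signed measure $\sum_{q\in W}\delta_{e_q}-\delta_0$ are consistent. They are positive, because each $E_i$ omits a point of $W$. Every point in the support of $\nu$ must then have exactly one nonzero coordinate in $W\setminus\{q\}$, for each $q\in W$. Since $|W|\ge3$, there is no such point.

If (b) fails, let $q_1,\dots,q_m$ be a chordless cycle with $m\ge4$, and let $e\in X$ have coordinate $1$ on the cycle and $0$ elsewhere. Let $\mu_i$ be the marginal of $\delta_{e_{q_1}}+\delta_{e_{q_m}}$ if $E_i$ contains both $q_1$ and $q_m$, and that of $\delta_0+\delta_e$ otherwise. Sets $E_i$ of the two kinds share at most one point of the cycle, so the family is consistent. At a point in the support of $\nu$, the coordinates at $q_j$ and $q_{j+1}$ agree for all $j<m$, while those at $q_1$ and $q_m$ differ. This is impossible.
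\end{proof}

\section{Proof of the main theorem}\label{mainproof}

\emph{Sufficiency.} Sets of the form (1) have the extension property by the Carath\'eodory--Toeplitz theorem. Let $S$ have the form (2), let $\ph$ be positive definite on $S$, and put $g_j=\gcd(n_1,\dots,n_j)$.

We show by induction that the restriction of $\ph$ to $n_1\Z\cup\dots\cup n_j\Z$ has a positive definite extension $\Phi_j$ to $g_j\Z$. Take $\Phi_1=\ph|n_1\Z$. By \eqref{rip}, the subgroup $g_{j-1}\Z\cap n_j\Z$ is contained in some $n_i\Z$ with $i<j$. Hence $\Phi_{j-1}$ and $\ph|n_j\Z$ agree on it, and Lemma \ref{glue} provides $\Phi_j$. Finally, extend $\Phi_k$ by zero.

\emph{Necessity.} By Proposition \ref{finiteZ} we may assume that $S$ is infinite. For nonzero $a\in S$, the set $S\cap a\Z$ is infinite by Corollary \ref{large}, and so equals $a\Z$ by Corollary \ref{cyclic}. Thus
\[
S=\bigcup_{n\in\mathcal N}n\Z,
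\]
where $\mathcal N$ is the set of positive elements of $S$ with no proper divisor in $S$.

Fix $n_1\in\mathcal N$ and let $N$ be a positive multiple of $n_1$. By Propositions \ref{core} and \ref{polytope}, $S_N$ has the extension property and is a union of subgroups. A subgroup $d\Z/N\Z$, with $d\mid N$, lies in $S_N$ exactly when $d\in S$. Therefore $S_N$ is the union of the subgroups $n\Z/N\Z$ for those $n\in\mathcal N$ that divide $N$. By Lemma \ref{vorobev} these numbers can be listed as $n_1,\dots,n_k$ so that \eqref{rip} holds.

Again let $g_j=\gcd(n_1,\dots,n_j)$. If $g_j=g_{j-1}$, then \eqref{rip} says that $n_j$ is a multiple of an earlier $n_i$, contrary to the definition of $\mathcal N$. Hence $n_1=g_1>\dots>g_k$, and so $k\le n_1$.

This bound does not depend on $N$, and $N$ may be chosen divisible by any finite number of elements of $\mathcal N$. Thus $\mathcal N$ is finite. On taking $N$ divisible by all of its elements we obtain (2), together with the last statement of the theorem. \qed

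\section{Infinite subsets of $\Z^2$}\label{strips}

\subsection{Terminal elements}

An element $a\in S$ of infinite order is \emph{terminal} if $S\cap\gen a=\{0,\pm a\}$. In the next two lemmas $S$ has the extension property, $a$ is terminal, and $b\in S$ is such that $H=\gen{a,b}$ is isomorphic to $\Z^2$. We call the coset $jb+\gen a$ the $j$th \emph{row}. A clique meets a row in at most two points, and if there are two then they differ by $\pm a$.

\begin{lemma}\label{rows}
If $S\cap H$ is infinite then, for every $n$, some clique in $H$ meets $n$ consecutive rows. In particular $S$ meets every row.
\end{lemma}

\begin{proof}
By Corollary \ref{large}, $H$ contains arbitrarily large cliques. Hence $S$ meets infinitely many rows. Apply Proposition \ref{tridiag} to the contraction $H\to H/\gen a$.
\end{proof}

\begin{lemma}\label{short}
The intersection of $S$ with any row consists of fewer than $64$ consecutive points of the row.
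\end{lemma}

\begin{proof}
Let $R$ be a row other than $\gen a$ that meets $S$, and let $P$ be a maximal set of consecutive points in $S\cap R$. Define $\ph$ on $S\cap H$ to be $1$ on $\{0,\pm a\}$, $\frac12$ on $P\cup(-P)$, and $0$ elsewhere.

Suppose that $x,x',y,y'$ belong to a clique, with $x,x'$ in one row and $y,y'$ in another. Then $x-y$, $x'-y$ and $x'-y'$ lie in $S$, and each differs from the next by $0$ or $\pm a$. Hence $\ph(x-y)=\ph(x'-y')$. The matrix of $\ph$ on a clique is therefore obtained by repetition from a matrix indexed by rows. That matrix has unit diagonal and, in each line, at most two other nonzero entries, equal to $\frac12$. So $\ph$ is positive definite. Its extension has period $a$, and it follows that $S\cap R=P$.

Suppose that $P$ contains the points $x_k=x_0+ka$ for $0\le k<64$. The Rudin--Shapiro construction \cite{RS} gives signs $\eps_k$ such that $|\sum_{k<64}\eps_kz^k|\le\sqrt{128}$ on $\T$. Let
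\[
\ph=\delta_0+\tfrac14\sum_{k<64}\eps_k(\delta_{x_k}+\delta_{-x_k}).
\]
Each line of the matrix of $\ph$ on a clique has at most four nonzero off-diagonal entries, so $\ph$ is positive definite. An extension is the Fourier transform of a probability measure on the dual of $H$. Hence
\[
16=\sum_{k<64}\eps_k\ph(x_k)\le\sqrt{128},
\]
which is false.
\end{proof}

\subsection{Proof of Theorem \ref{strip}}

If $S$ has the stated form then its Cayley graph is chordal, because the two neighbours of the vertex of a cycle at which $\ell$ is greatest are adjacent. Sufficiency therefore follows from \cite[Theorem 2.1]{BT}.

For the converse, let $S$ have the extension property and write $G=\gen S$. By Theorem \ref{main}, $S$ meets every cyclic subgroup in a finite progression. Hence $G$ is isomorphic to $\Z^2$, and $S$ contains terminal elements.

\begin{lemma}\label{functional}
There is an injective homomorphism $\ell:G\to\R$ that is bounded on $S$.
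\end{lemma}

\begin{proof}
Fix a terminal element $a$. Let $b\in S$ be independent of $a$ and let $H=\gen{a,b}$. By Corollary \ref{large}, $S\cap H$ is infinite. By Lemma \ref{rows} we may choose, for each $j\ge0$, an integer $\xi(j)$ such that $\xi(j)a+jb\in S$.

For any $i,j\ge0$, some clique has points in rows $0$, $i$ and $i+j$. Their differences belong to $S$, so Lemma \ref{short} gives
\[
|\xi(i+j)-\xi(i)-\xi(j)|\le192.
\]
Consequently $\alpha=\lim\xi(j)/j$ exists and $|\xi(j)-\alpha j|\le192$ for all $j\ge0$. The homomorphism $\ell:G\to\R$ determined by $\ell(a)=1$ and $\ell(b)=-\alpha$ then satisfies $|\ell|\le256$ on $S\cap H$.

If $\ell$ is not injective then it takes finitely many values on $S\cap H$. As $H$ contains arbitrarily large cliques, $S$ then meets the cyclic group $\ker\ell$ in an infinite set, which is impossible.

Another choice $b'$ leads to $H'$ and $\ell'$. Both $\ell$ and $\ell'$ are bounded on $S\cap H\cap H'$, which is infinite by Corollary \ref{large}. They are therefore proportional, and since $\ell(a)=\ell'(a)$ they are equal. Thus $|\ell|\le256$ at all points of $S$ that are independent of $a$, and only finitely many points of $S$ remain.
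\end{proof}

Normalize $\ell$ so that $\sup_S|\ell|=1$. Say that a subgroup $H$ of $G$ is \emph{$\eta$-full} if $S$ contains every $c\in H$ such that $|\ell(c)|<1-\eta$. The image under $\ell$ of any subgroup of rank two is dense in $\R$.

\begin{lemma}\label{full}
Let $0<\eta<\frac13$. If $a,b\in S$ are independent and $\ell(a)>1-\eta$, then $\gen{a,b}$ is $3\eta$-full.
\end{lemma}

\begin{proof}
The element $a$ is terminal, since $\ell(2a)>1$. Let $c$ lie in the $j$th row and satisfy $0<\ell(c)<1-3\eta$. By Corollary \ref{large} and Lemma \ref{rows}, there is a clique $\La\subseteq\gen{a,b}$ that meets $n$ consecutive rows, where $n$ is as large as we please. If $\lambda=\min_\La\ell$, then $\ell(\La)\subseteq[\lambda,\lambda+1]$.

Modulo $\ell(a)$, the function $\ell$ takes the value $i\ell(b)$ on the $i$th row, and $\ell(b)/\ell(a)$ is irrational. Hence, for large $n$, there exists $x\in\La$ such that $\ell(x)$ is congruent to a point of $[\lambda+\eta,\lambda+2\eta]$ and $\La$ also has a point $y$ in the row of $x+c$. Since $\ell(a)>1-\eta>2\eta$, the number $\ell(x)$ itself lies in $[\lambda+\eta,\lambda+2\eta]$. Thus
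\[
-2\eta\le\ell(y-x)\le1-\eta .
\]
Now $y-x=c+ka$ for some integer $k$, while $\ell(c+a)>1-\eta$ and $\ell(c-a)<-2\eta$. So $k=0$ and $c=y-x\in S$.
\end{proof}

\begin{lemma}\label{grow}
Let $0<\eta<\frac1{21}$ and $b\in S$. If $H$ has rank two and is $\eta$-full, then $H+\gen b$ is $6\eta$-full.
\end{lemma}

\begin{proof}
We may assume that $b\ne0$. Choose $a\in H$, independent of $b$, such that $1-2\eta<\ell(a)<1-\eta$. Then $a\in S$, and $H'=\gen{a,b}$ is $6\eta$-full by Lemma \ref{full}.

Let $c\in H+H'$ satisfy $5\eta<\ell(c)<1-6\eta$, and write $c=a'+b'$ with $a'\in H$ and $b'\in H'$. Since $H\cap H'$ has rank two, we can arrange that $1-2\eta<\ell(a')<1-\eta$ and that $a'$ is independent of $c$. Then $|\ell(b')|<1-6\eta$, so $a'$ and $b'$ are independent elements of $S$. By Lemma \ref{full}, $c\in S$.

If $c\in H+H'$ and $0<\ell(c)\le5\eta$, then two consecutive multiples of $c$ are covered by the case just treated. Since $S\cap\gen c$ is a progression, it contains $c$.
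\end{proof}

Let $G$ be generated by $m$ elements of $S$. For every small $\eps>0$, Lemma \ref{full} provides a $3\eps$-full subgroup of rank two. After $m$ applications of Lemma \ref{grow} we find that $G$ is $3\cdot6^m\eps$-full. Hence
\[
\{x\in G:|\ell(x)|<1\}\subseteq S\subseteq\{x\in G:|\ell(x)|\le1\}.
\]
As $\ell$ is injective, the two outer sets differ by at most one pair $\pm x$. Theorem \ref{strip} is proved. \qed

\section{Closed subsets of the line}\label{realline}

\subsection{Passage to discrete groups}

Let $S\subseteq\R$ be closed and symmetric. For $\delta>0$ let
\[
k(x)=(1-|x|/\delta)_+,\qquad\theta=\delta^{-1/2}1_{(0,\delta)}.
\]
Given a clique $\La$ of $S$ and a vector $p\in\C^\La$, put $g(u)=\sum_{x\in\La}p(x)\theta(u-x)$. Then, for $h\in\R$,
\begin{equation}\label{bump}
\sum_{x,y\in\La}k(x-y-h)\overline{p(x)}p(y)=\int\overline{g(u+h)}g(u)\,du.
\end{equation}
Moreover, if $g(u)$ and $g(u')$ are both nonzero, then $u-u'$ is within $\delta$ of $S$.

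\begin{lemma}\label{transfer}
If $S$ has the continuous extension property and $H$ is a finitely generated subgroup of $\R$, then $S\cap H$ has the extension property in the discrete group $H$.
\end{lemma}

\begin{proof}
Let $\ph$ be positive definite on $S\cap H$ and let $W\subseteq H$ be finite and nonempty. Choose $\delta$ smaller than the distance between any two points of $W-W$, and smaller than the distance to $S$ from any point of $(W-W)\setminus S$. Define
\[
\ph_W(x)=\frac1{|W|}\sum_{h,h'\in W,\ h-h'\in S}\ph(h-h')\,k(x-h+h').
\]
By \eqref{bump},
\[
\langle M_\La(\ph_W)p,p\rangle=\frac1{|W|}\int\sum_{h,h'\in W,\ h-h'\in S}\ph(h-h')\overline{g(u+h)}g(u+h')\,du.
\]
For each $u$ the set $\{h\in W:g(u+h)\ne0\}$ is a clique of $S\cap H$, so the integrand is nonnegative. Hence $\ph_W|S$ has a positive definite extension to $\R$. At a point $s\in S\cap(W-W)$ the extension has the value $\ph(s)|W\cap(W+s)|/|W|$. Let $W$ run through an exhausting sequence of cubes in $H\cong\Z^d$, and take a pointwise limit point on $H$ of the extensions.
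\end{proof}

\begin{lemma}\label{exact}
Let $H$ be a subgroup of $\R$ such that $F=S\cap H$ is finite, and let $\chi$ be a character of the discrete group $H$. For small $\delta$, the function $\ph=\sum_{h\in F}\chi(h)k(\,\cdot-h)$ is positive definite on $S$ and agrees with $\chi$ on $F$.
\end{lemma}

\begin{proof}
The last assertion is clear. Take $\delta$ smaller than the distance to $S$ from any point of $(F+F)\setminus S$. On the set $U=\{u:g(u)\ne0\}$, write $u\sim u'$ if $u-u'\in F$. If $u\sim u'\sim u''$, then $u-u''$ is a point of $F+F$ within $\delta$ of $S$, and so lies in $F$. Thus $\sim$ is an equivalence relation with finite classes. By \eqref{bump},
\[
\langle M_\La(\ph)p,p\rangle=\int_U\sum_{u'\sim u}\chi(u'-u)\overline{g(u')}g(u)\,du
=\int_{U_0}\Big|\sum_{u'\sim u}\chi(u'-u)\overline{g(u')}\Big|^2du\ \ge0,
\]
where $U_0$ is the set of least elements of the classes.
\end{proof}

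\subsection{Proof of Theorem \ref{line}}

A compact interval has the continuous extension property by Theorem \ref{krein} and continuity at the endpoints. For the sets $cS_0$, first extend to $c\Z$ and then interpolate linearly; the interpolant of a positive definite sequence is positive definite on $\R$.

Conversely, let $S\neq\{0\}$ have the continuous extension property. By Lemma \ref{transfer} and Theorem \ref{main}, it suffices to show that $S$ is an interval or that $\gen S$ is cyclic. If $a\Z\not\subseteq S$ for some $a\in S$, then by Corollary \ref{cyclic} a multiple of $a$ is terminal. There are thus three cases.

\emph{Case 1: $S$ has a terminal element $a>0$, and $S\subseteq\mathbb Qa$.} Let $H$ be the cyclic group generated by $a$ and finitely many other points of $S$. The set $S\cap H$ generates $H$ and is not a union of subgroups. By Theorem \ref{main} it contains $H\cap[-a,a]$. Hence $S$ contains $\gen S\cap[-a,a]$. Since $S$ is closed and countable, $\gen S$ is not dense, and so is cyclic.

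\emph{Case 2: $S$ has a terminal element $a>0$ and an element $b\notin\mathbb Qa$.} Let $H=\gen{a,b}$. Suppose first that $S\cap H$ is finite. Choose a character $\chi$ of $H$ such that $\chi(a)=1$ and $\chi(b)\ne e^{2\pi imb/a}$ for all $m\in\Z$. The function in Lemma \ref{exact} extends to the Fourier transform of a probability measure on $\R$. That measure is carried by
\[
\{\omega: e^{i\omega a}=1,\ e^{i\omega b}=\chi(b)\},
\]
which is empty. Hence $S\cap H$ is infinite. By Lemma \ref{rows}, $S$ meets every row, and so $S+a\Z$ is dense in $\R$.

Now apply Lemma \ref{exact} to the subgroup $\gen a$, with $\chi=1$ and $\delta<a/2$. The resulting function $\ph$ has a continuous extension $\Phi$ with period $a$. Choose an open interval $I$, with $0\in I\subseteq(-\delta,\delta)$, on which $\Phi$ has no zero. As $\ph$ vanishes on $I+ja$ for $|j|\ge2$, the set $S$ does not meet these intervals. Thus the closed set $(S-a)\cup S\cup(S+a)$ contains a dense subset of $I$, and hence $I$ itself. It follows that $S$ has an interior point.

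For large $n$, the set $S\cap(a/n)\Z$ therefore contains two consecutive multiples of $a/n$. It is not a union of subgroups, so by Theorem \ref{main} it is a progression with step $a/n$. Hence $[-a,a]\subseteq S$. For any $s\in S$ and large $n$ we now have $s/n\in S$, and Corollary \ref{cyclic} shows that $js/n\in S$ for $|j|\le n$. So $S$ is an interval.

\emph{Case 3: $S$ is countable and is a union of subgroups.} We may assume that $1\in S$. Suppose that $\gen S$ is not cyclic. Then for every $n$ there exists $s\in S$ such that the points $e^{2\pi ims}$, $|m|\le n$, are distinct.

By a \emph{mean} we shall understand a finite convex combination of the functions $e^{2\pi imx}$, $m\ge0$ an integer; the $m$ that occur are its \emph{frequencies}. Dirichlet's approximation theorem gives integers $m_j\to\infty$ such that $e^{2\pi im_jx}\to1$ for every $x$ in the countable set $S$. By dominated convergence the convergence is weak in $C(S\cap[-R,R])$, for each $R$. By Mazur's theorem there are means, all of whose frequencies are as large as we wish, that approximate $1$ uniformly on $S\cap[-R,R]$.

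We construct means $\ph_n$ and linear functionals $L_n$, each $L_n$ involving the values of a function at finitely many points of $S$, so that
\begin{equation}\label{hump}
|L_j(\ph_n)|<\tfrac12\qquad\text{for }1\le j\le n.
\end{equation}
Let $\ph_0=1$. Given $\ph_{n-1}$, put $\ph_n=\ph_{n-1}\psi_n$, where $\psi_n$ is a mean whose frequencies exceed $n$. Choose $\psi_n$ so close to $1$, on so large a compact part of $S$, that \eqref{hump} holds for $j<n$ and $|\ph_n-\ph_{n-1}|<2^{-n}$ on $S\cap[-n,n]$.

The frequencies of $\ph_n$ lie in an interval $(n,n']$. Choose $s_n\in S$ such that the points $z_m=e^{2\pi ims_n}$, $|m|\le n'$, are distinct. Choose a polynomial $P_n$ that equals $1$ at $z_m$ for $|m|\le n$ and $0$ at $z_m$ for $n<m\le n'$. Write $|P_n(z)|^2=\sum_kc_kz^k$ on $\T$, and define $L_n(\ph)=\sum_kc_k\ph(ks_n)$. Then $L_n(\ph_n)=0$, which completes the inductive step.

The $\ph_n$ converge locally uniformly on $S$ to a continuous positive definite function $\ph$ such that $\ph(0)=\ph(1)=1$ and $|L_n(\ph)|\le\frac12$ for all $n$. A continuous extension of $\ph$ has period $1$, and so has the form $\sum_{m\in\Z}w_me^{2\pi imx}$ with $w_m\ge0$ and $\sum w_m=1$. But for every $n$,
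\[
\sum_{|m|\le n}w_m\le\sum_{m\in\Z}w_m|P_n(e^{2\pi ims_n})|^2=L_n(\ph)\le\tfrac12 .
\]
This contradiction shows that $\gen S$ is cyclic. \qed

\section{An application to sums of squares}\label{sos}

The duality of Calder\'on, Pepinsky and Rudin \cite{CP,Ru} turns Theorem \ref{main} into a description of the spectra for which the Fej\'er--Riesz theorem survives.

\begin{theorem}
The following statements are equivalent for a symmetric set $S\subseteq\Z$.
\begin{enumerate}[\rm (i)]
\item Every strictly positive trigonometric polynomial with spectrum in $S$ is a finite sum $\sum|p_j|^2$, in which the spectrum of each $p_j$ is a clique of $S$.
\item $S$ has one of the forms {\rm(1)} and {\rm(2)} of Theorem {\rm\ref{main}}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the space of real trigonometric polynomials with spectrum in $S$, and let $\mathcal K$ be the cone of sums described in (i). The linear functionals on $\mathcal V$ are the maps $f\mapsto\sum_s\hat f(s)\ph(s)$, where $\ph$ is Hermitian on $S$. Such a functional is nonnegative on $\mathcal K$ exactly when $\ph$ is positive definite. The constant $1$ is an algebraic interior point of $\mathcal K$, since $|1+\lambda z^s|^2\in\mathcal K$ for $s\in S$ and $\lambda\in\T$.

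Suppose that (ii) holds and that $f\in\mathcal V\setminus\mathcal K$. By the Hahn--Banach theorem, some nonzero functional is nonnegative on $\mathcal K$ and nonpositive at $f$. By Theorem \ref{main} it is integration against a nonzero positive measure, so $f$ is not strictly positive. Thus (i) holds.

If (i) holds, then every positive definite function on $S$ defines a positive functional on the unital subspace $\mathcal V$ of $C(\T,\R)$. The functional extends to a positive measure on $\T$. Hence $S$ has the extension property, and (ii) follows from Theorem \ref{main}.
\end{proof}

\end{document}
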